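\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[scale=0.75,centering]{geometry}

\newcommand{\E}{\mathbb{E}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\H}{\mathcal{H}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\ip}[2]{\langle#1,#2\rangle}
\DeclareMathOperator{\dist}{dist}

\numberwithin{equation}{section}
\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{coroll}[prop]{Corollary}
\newtheorem{defi}[prop]{Definition}
\theoremstyle{definition}
\newtheorem{rmk}[prop]{Remark}

\title{Variational inequalities in Hilbert spaces under a sharp Dini
condition and optimal stopping problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider parabolic variational inequalities defined by a
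quasi-contractive semigroup $P_t$ and a moving closed convex set in a
Hilbert space. We prove well-posedness whenever the distance by which
the semigroup leaves the constraint in time $t$ is bounded by a modulus
$\rho(t)$ with $\int_0^1\rho(t)t^{-3/2}\,dt<\infty$. For an obstacle
$g$, this lowers the hypothesis $|(g-P_tg)^+|=O(t)$ of Barbu and
Marinelli to $O(t^\theta)$ with any $\theta>1/2$. No coercivity, order
structure or interior point is needed. The integral condition and the
accompanying error bound for the splitting scheme are optimal. The same
notion of solution characterizes the value function of optimal stopping
problems with merely continuous payoffs, without convexity or absolute
continuity assumptions. This covers American--Asian options with no
regularization.
\end{abstract}

\section{Introduction}
This paper is concerned with the variational inequality
\[
\varphi'(t)+N\varphi(t)+\NN_{\K(t)}(\varphi(t))\ni f(t)
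\]
in a Hilbert space, where $-N$ generates a quasi-contractive semigroup
$P_t$ and $\NN_{\K(t)}$ is the normal cone to a closed convex set. The
motivating case comes from American option pricing. There the space is
$L^2(H,\mu)$, the measure $\mu$ is excessive for a possibly degenerate
or infinite dimensional diffusion, and the constraint is
$\varphi\geq g$.

For positivity preserving semigroups, Barbu and Marinelli \cite{BM}
proved that $N$ plus the normal cone is $\omega$-$m$-accretive if
$(N_\lambda g)^+$ is bounded in $L^2$, where $N_\lambda$ is the Yosida
approximation, or alternatively if $|(g-P_tg)^+|=O(t)$. They obtained
mild solutions for time-dependent obstacles under a similar condition.
They also identified these solutions with the value function of an
optimal stopping problem, assuming that the payoff is essentially
convex and that the laws of the process are absolutely continuous with
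respect to $\mu$.

We show that the threshold for well-posedness is the exponent $1/2$.
For a fixed obstacle it suffices that
\begin{equation}\label{eq:intro}
\int_0^1|(g-P_tg)^+|\,\frac{dt}{t^{3/2}}<\infty ,
\end{equation}
and the corresponding statement holds for arbitrary moving convex sets
(Theorems \ref{thm:main} and \ref{thm:aut}). In this range the reaction
of the constraint need not belong to the Hilbert space. We therefore
define solutions by an inequality that does not involve the reaction,
and for which uniqueness always holds. At exponent $1$ these solutions
are mild, so the abstract existence theorems of \cite{BM} are recovered.
Every concave modulus that violates the integral condition admits a
counterexample, and our rate of convergence for the splitting scheme is
attained up to a constant (Proposition \ref{prop:sharp}). For optimal
stopping we remove the absolute continuity assumption for every
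excessive measure. For excessive measures that are potentials, we treat
all continuous payoffs under a moment condition (Theorem \ref{thm:os}).

Excessive measures were used for optimal stopping before \cite{BM} by
Zabczyk \cite{Z01}, who considered strong and weak solutions. Other
infinite dimensional approaches use viscosity solutions \cite{GS},
reflected backward equations with locally Lipschitz data \cite{FMT}, or
Gauss--Sobolev spaces \cite{CD}; the last paper obtains uniqueness for a
special class of diffusions. The recent work of Bolli and Ferrari
\cite{BF} on mild solutions and smooth fit assumes, like \cite{BM}, a
condition that keeps the approximate reactions bounded. For operators
given by (semi-)Dirichlet forms, Pierre \cite{Pi} and Klimsiak \cite{Kl}
allow very irregular obstacles. Their results rest on a sector condition
and on the order structure, and they neither contain nor are contained
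in ours.

For general convex sets and $N=0$ the problem is the sweeping process.
Its existence theory requires either bounded retraction, that is,
exponent $1$ \cite{Mo}, or an interior condition \cite{MM,CMR,RS}.
Obstacle constraints in infinite dimensional $L^2$ spaces have empty
interior. To our knowledge, Theorem \ref{thm:main} is new even for
$N=0$. We also recall that product formulas with a projection converge
for subdifferentials \cite{KM} but can fail for general semigroups
\cite{MS}.

Our main tool is Lemma \ref{lem:key}, which shows that errors on
adjacent time intervals add almost in squares. The definition of
solution is modelled on B\'enilan's integral solutions \cite{Be} and on
a characterization of the sweeping process in \cite{MM}. The scheme is
Moreau's catching-up algorithm, and the bisection argument in the proof
of Theorem \ref{thm:main} is borrowed from Davie \cite{Da}.

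Section \ref{sec:ex} contains the abstract theory, section \ref{sec:os}
its connection with optimal stopping, and section \ref{sec:fin} the
applications to option pricing.

\section{Abstract existence results}\label{sec:ex}
We begin with notation. Let $\H$ be a real Hilbert space with norm
$|\cdot|$. Let $P_t$ be a strongly continuous semigroup on $\H$ with
generator $-N$ and $\|P_t\|\leq e^{\omega t}$, $\omega\geq0$. For
$t\in[0,T]$, let $\K(t)$ be a nonempty closed convex set, with
projection $\Pi_t$ and normal cone
\[
\NN_{\K(t)}(x)=\{\eta\in\H:\ \ip{\eta}{x-z}\geq0\ \ \forall z\in\K(t)\},
\qquad x\in\K(t).
\]
Given $\varphi_0\in\K(0)$ and $f\in L^1([0,T],\H)$, we study
\begin{equation}\label{eq:vi}
\varphi'(t)+N\varphi(t)+\NN_{\K(t)}(\varphi(t))\ni f(t),
\qquad\varphi(0)=\varphi_0 .
\end{equation}
For $s\leq t$ set
\[
U(t,s)z=P_{t-s}z+\int_s^tP_{t-r}f(r)\,dr,\qquad
\delta(s,t)=\sup_{z\in\K(s)}\dist\big(U(t,s)z,\K(t)\big).
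\]
Writing $|x|_t=e^{-\omega t}|x|$, we have
\begin{equation}\label{eq:U}
U(t,r)U(r,s)=U(t,s),\qquad |U(t,s)y-U(t,s)z|_t\leq|y-z|_s .
\end{equation}

A \emph{selection} is a function $\varphi$, defined on a subset of
$[0,T]$, such that $\varphi(t)\in\K(t)$ on that subset. A selection on
$[0,T]$ is a \emph{mild solution} of \eqref{eq:vi} if
\begin{equation}\label{eq:mild}
\varphi(t)=U(t,0)\varphi_0-\int_0^tP_{t-r}\eta(r)\,dr,\qquad t\in[0,T],
\end{equation}
for some $\eta\in L^1([0,T],\H)$ with
$\eta(t)\in\NN_{\K(t)}(\varphi(t))$ a.e. The \emph{defect}
$\Delta_\varphi(s,t)\in[0,\infty]$ of a selection is defined by
\[
\Delta_\varphi(s,t)^2=\sup_{z\in\K(s)}
\Big(|\varphi(t)-U(t,s)z|_t^2-|\varphi(s)-z|_s^2\Big).
\]
The choice $z=\varphi(s)$ shows that the supremum is nonnegative and
that
\begin{equation}\label{eq:free}
|\varphi(t)-U(t,s)\varphi(s)|_t\leq\Delta_\varphi(s,t).
\end{equation}
For a partition $\pi=\{0=t_0<\dots<t_n=T\}$ with mesh $|\pi|$, put
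$\Sigma_\varphi(\pi)=\sum_j\Delta_\varphi(t_j,t_{j+1})^2$.

\begin{defi}
A variational solution of \eqref{eq:vi} is a selection $\varphi$ on
$[0,T]$ such that $\varphi(0)=\varphi_0$ and $\Sigma_\varphi(\pi)\to0$
as $|\pi|\to0$.
\end{defi}

In words, to first order the solution does not move away from any
unconstrained trajectory that starts in the constraint set. We shall
approximate it by the splitting scheme
\begin{equation}\label{eq:scheme}
\varphi^\pi(0)=\varphi_0,\qquad
\varphi^\pi(t_{j+1})=\Pi_{t_{j+1}}U(t_{j+1},t_j)\varphi^\pi(t_j).
\end{equation}

\begin{prop}\label{prop:uniq}
\emph{(i)} If a selection $\varphi$ is defined on $\pi$ and
$\varphi(0)=\varphi_0$, then
\begin{equation}\label{eq:err}
\max_{t\in\pi}|\varphi(t)-\varphi^\pi(t)|_t^2\leq\Sigma_\varphi(\pi).
\end{equation}

\emph{(ii)} There is at most one variational solution, and it is
continuous. Variational solutions with data $(\varphi_0,f)$ and
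$(\tilde\varphi_0,\tilde f)$ satisfy
\[
|\varphi(t)-\tilde\varphi(t)|\leq e^{\omega t}|\varphi_0-\tilde\varphi_0|
+\int_0^te^{\omega(t-r)}|f(r)-\tilde f(r)|\,dr .
\]

\emph{(iii)} If $\delta(s,t)\to0$ uniformly as $t-s\to0$, then every
mild solution is a variational solution.
\end{prop}
\begin{proof}
(i) The projection $\Pi_{t_{j+1}}$ is nonexpansive and fixes
$\varphi(t_{j+1})$. Taking $z=\varphi^\pi(t_j)$ in the definition of the
defect, we get
\[
|\varphi(t_{j+1})-\varphi^\pi(t_{j+1})|^2_{t_{j+1}}
\leq|\varphi(t_j)-\varphi^\pi(t_j)|_{t_j}^2+\Delta_\varphi(t_j,t_{j+1})^2 .
\]
Summation gives \eqref{eq:err}.

(ii) By (i), $\varphi(t)$ is the limit of $\varphi^\pi(t)$ as
$|\pi|\to0$ with $t\in\pi$. This gives uniqueness. It also gives the
estimate, which holds for the schemes by induction. Any short interval
is a step of a fine partition, so $\Delta_\varphi(s,t)\to0$ uniformly as
$t-s\to0$. By \eqref{eq:free}, for each $\varepsilon>0$ the function
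$\varphi$ is within $\varepsilon$ of a continuous function on every
sufficiently short interval. Hence it is continuous.

(iii) For $z\in\K(s)$, the function $w(r)=\varphi(r)-U(r,s)z$ is a mild
solution of $w'+Nw=-\eta$. Therefore
\[
|w(t)|_t^2\leq|w(s)|_s^2-2\int_s^te^{-2\omega r}\ip{\eta(r)}{w(r)}\,dr,
\]
by accretivity for strong solutions and by density in general. Since
$\eta(r)$ is a normal vector at $\varphi(r)$,
\[
-\ip{\eta(r)}{w(r)}\leq\ip{\eta(r)}{U(r,s)z-\Pi_rU(r,s)z}
\leq|\eta(r)|\,\delta(s,r).
\]
Thus $\Sigma_\varphi(\pi)\leq
2\|\eta\|_{L^1}\sup_{t-s\leq|\pi|}\delta(s,t)\to0$.
\end{proof}

By a \emph{modulus} we mean a continuous, concave, nondecreasing
function $\rho:\R_+\to\R_+$ with $\rho(0)=0$. We associate with it
\[
\Theta(h)=\int_0^h\rho(r)\,r^{-3/2}\,dr .
\]
The following is our main result.

\begin{thm}\label{thm:main}
Assume that there are a modulus $\rho$ and a continuous strictly
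increasing function $a$ on $[0,T]$, with $a(0)=0$, such that
\begin{equation}\label{eq:hyp}
\delta(s,t)\leq\rho\big(a(t)-a(s)\big)\quad(0\leq s\leq t\leq T),
\qquad\Theta(1)<\infty .
\end{equation}
Then \eqref{eq:vi} has a unique variational solution
$\varphi\in C([0,T],\H)$ for every $\varphi_0\in\K(0)$. It satisfies
\begin{equation}\label{eq:def}
\Delta_\varphi(s,t)\leq3\sqrt h\,\Theta(h),\qquad h=a(t)-a(s).
\end{equation}
For every partition $\pi$, with $h_\pi=\max_j(a(t_{j+1})-a(t_j))$, one
has
\begin{equation}\label{eq:rate}
\max_{t\in\pi}|\varphi(t)-\varphi^\pi(t)|
\leq3e^{\omega T}\sqrt{a(T)}\;\Theta(h_\pi).
\end{equation}
\end{thm}

The proof rests on two inequalities for the defect.

\begin{lemma}\label{lem:key}
Let $\varphi$ be a selection.

\emph{(i)} If $\varphi(t)=\Pi_tU(t,s)\varphi(s)$, then
$\Delta_\varphi(s,t)\leq\delta(s,t)$.

\emph{(ii)} If $s\leq r\leq t$ and the quantities on the right are
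finite, then
\[
\Delta_\varphi(s,t)^2\leq\Delta_\varphi(s,r)^2+\Delta_\varphi(r,t)^2
+2\Delta_\varphi(r,t)\,\delta(s,r).
\]
\end{lemma}
\begin{proof}
(i) Write $\Pi=\Pi_t$. Since $\ip{y-\Pi y}{\Pi x-\Pi y}\leq0$ for all
$x,y\in\H$, we have
\begin{align*}
|\Pi y-x|^2&=|y-x|^2-|y-\Pi y|^2+2\ip{y-\Pi y}{x-\Pi y}\\
&\leq|y-x|^2-|y-\Pi y|^2+2\ip{y-\Pi y}{x-\Pi x}
\leq|y-x|^2+|x-\Pi x|^2 .
\end{align*}
Take $y=U(t,s)\varphi(s)$ and $x=U(t,s)z$ with $z\in\K(s)$, and use
\eqref{eq:U}.

(ii) Put $D=\Delta_\varphi(r,t)$. We first extend the inequality that
defines $D$ to points outside $\K(r)$, in the form
\begin{equation}\label{eq:out}
|\varphi(t)-U(t,r)x|_t^2\leq|\varphi(r)-x|_r^2+D^2+2D\dist(x,\K(r)),
\qquad x\in\H .
\end{equation}
Let $p=\varphi(r)-\Pi_rx$, $q=\Pi_rx-x$ and $0<\theta<1$. By convexity
the point $y=\varphi(r)-\theta p$ lies in $\K(r)$, and
$y-x=(1-\theta)p+q$. Inserting $U(t,r)y$ and using \eqref{eq:U}, we find
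\[
|\varphi(t)-U(t,r)x|_t\leq\big(\theta^2|p|_r^2+D^2\big)^{1/2}
+|(1-\theta)p+q|_r .
\]
Square this and apply
$(\alpha+\beta)^2\leq\alpha^2/\theta+\beta^2/(1-\theta)$. The result is
\[
|\varphi(t)-U(t,r)x|_t^2\leq|p+q|_r^2+D^2
+\frac{1-\theta}{\theta}D^2+\frac{\theta}{1-\theta}|q|_r^2 .
\]
The infimum over $\theta$ of the sum of the last two terms is
$2D|q|_r\leq2D|q|$, which proves \eqref{eq:out}.

Now take $x=U(r,s)z$ with $z\in\K(s)$. Then
$\dist(x,\K(r))\leq\delta(s,r)$ and
$|\varphi(r)-x|_r^2\leq|\varphi(s)-z|_s^2+\Delta_\varphi(s,r)^2$, so the
claim follows from \eqref{eq:out}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Fix a partition $\pi$ and write $\Delta=\Delta_{\varphi^\pi}$. Let
$F(h)$ be the maximum of $\Delta(s,t)$ over all $s\leq t$ in $\pi$ with
$a(t)-a(s)\leq h$. It is finite by Lemma \ref{lem:key}. It vanishes for
small $h$, because $\Delta(s,s)=0$.

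Given such a pair with $s<t$, choose consecutive points $r<r'$ of
$\pi\cap[s,t]$ with $a(r)\leq\frac12(a(s)+a(t))\leq a(r')$. Then
$\Delta(s,r)$ and $\Delta(r',t)$ are at most $F(h/2)$, while
$\Delta(r,r')\leq\rho(h)$ by Lemma \ref{lem:key}(i). Two applications of
Lemma \ref{lem:key}(ii) give
$\Delta(s,r')^2\leq F(h/2)^2+3\rho(h)^2$ and
\[
\Delta(s,t)^2\leq2F(h/2)^2+2F(h/2)\rho(h)+3\rho(h)^2
\leq\big(\sqrt2F(h/2)+\sqrt3\rho(h)\big)^2 .
\]
By concavity $\rho(\ell)\geq\ell\rho(h)/h$ for $\ell\leq h$, so that
$\Theta(h)-\Theta(h/2)\geq(2-\sqrt2)\rho(h)/\sqrt h$. As
$\sqrt3<3(2-\sqrt2)$, we obtain
\[
\frac{F(h)}{\sqrt h}\leq\frac{F(h/2)}{\sqrt{h/2}}
+3\big(\Theta(h)-\Theta(h/2)\big).
\]
Iteration yields $F(h)\leq3\sqrt h\,\Theta(h)$. Thus every scheme
satisfies \eqref{eq:def} at its partition points.

If $\pi\subset\pi'$, it follows that
$\Sigma_{\varphi^{\pi'}}(\pi)\leq9a(T)\Theta(h_\pi)^2$. By
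\eqref{eq:err},
\[
\max_{t\in\pi}|\varphi^{\pi'}(t)-\varphi^\pi(t)|_t
\leq3\sqrt{a(T)}\,\Theta(h_\pi),
\]
and the right-hand side tends to zero with $|\pi|$. Hence for each $t$
the net $\varphi^\pi(t)$, indexed by the partitions that contain $t$ and
ordered by inclusion, is Cauchy. Its limit $\varphi(t)$ belongs to
$\K(t)$ and satisfies \eqref{eq:rate}. Passing to the limit for each
fixed $z$ in the definition of the defect gives \eqref{eq:def}.
Consequently $\Sigma_\varphi(\pi)\leq9a(T)\Theta(h_\pi)^2\to0$.
Uniqueness and continuity were proved in Proposition \ref{prop:uniq}.
\end{proof}

\begin{rmk}\label{rmk:f}
It is enough to check \eqref{eq:hyp} for $f=0$. For general $f$ one
replaces $\rho(r)$ by $\rho(r)+r$ and $a(t)$ by
$a(t)+e^{\omega T}\int_0^t|f(r)|\,dr$.
\end{rmk}

\begin{rmk}
Let $N=0$ and $\K(t)=\K-w(t)$, where $w$ is continuous and has finite
$p$-variation, $1\leq p<2$. Then \eqref{eq:hyp} holds for $f=0$ with
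$\rho(r)=r^{1/p}$ and $a(t)=t+\|w\|_{p\text{-var},[0,t]}^p$. The theorem
thus solves the reflection problem for such paths in every closed convex
subset of a Hilbert space.
\end{rmk}

When the modulus is linear, the reaction of the constraint is a function
with values in $\H$.

\begin{thm}\label{thm:mild}
Assume that $\delta(s,t)\leq\int_s^tk(r)\,dr$ with
$0\leq k\in L^2(0,T)$. Then the variational solution is the unique mild
solution of \eqref{eq:vi}, and $|\eta(t)|\leq k(t)$ a.e.
\end{thm}
\begin{proof}
Theorem \ref{thm:main} applies with $\rho(r)=r$ and
$a(t)=\int_0^t(1+k(r))\,dr$. For a dyadic partition $\pi$ set
$\xi_j=U(t_{j+1},t_j)\varphi^\pi(t_j)-\varphi^\pi(t_{j+1})$. Then
$|\xi_j|\leq k_j:=\int_{t_j}^{t_{j+1}}k(r)\,dr$. For
$r\in(t_j,t_{j+1}]$ put $\bar r=t_{j+1}$ and
$\eta^\pi(r)=k(r)\xi_j/k_j$, or $\eta^\pi(r)=0$ if $k_j=0$. We have
$|\eta^\pi|\leq k$ and
\[
\varphi^\pi(t)=U(t,0)\varphi_0-\int_0^tP_{t-\bar r}\eta^\pi(r)\,dr,
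\qquad t\in\pi .
\]
Along a subsequence, $\eta^\pi\to\eta$ weakly in $L^2([0,T],\H)$, with
$|\eta|\leq k$. Since the adjoint semigroup is strongly continuous, we
may pass to the weak limit. This gives \eqref{eq:mild} at the dyadic
points, and then everywhere by continuity.

Let $s<T$ be a Lebesgue point of $\eta$ and $k$. Then
\[
\varphi(s+h)-U(s+h,s)\varphi(s)=-h\eta(s)+o(h),
\]
and \eqref{eq:def} gives $\Delta_\varphi(s,s+h)\leq Ch$ for small $h$,
with $C$ depending on $s$. Fix $z\in\K(s)$ and $L>0$, and put
$y=\varphi(s)-z$. For $h\leq1/L$ the point $\varphi(s)-Lhy$ belongs to
$\K(s)$. Use it in the definition of the defect, divide by $h^2$ and let
$h\to0$. We obtain
\[
|Ly-\eta(s)|^2\leq L^2|y|^2+e^{2\omega s}C^2 .
\]
Expanding the square and letting $L\to\infty$ gives
$\ip{\eta(s)}{y}\geq0$. Hence $\eta(s)\in\NN_{\K(s)}(\varphi(s))$.
Uniqueness follows from Proposition \ref{prop:uniq}.
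\end{proof}

\subsection{Time-independent constraint}
Suppose now that $\K(t)=\K$, with projection $\Pi$, and put
$d(t)=\sup_{z\in\K}\dist(P_tz,\K)$. An operator $A$ is
$\omega$-$m$-accretive if $A+\omega I$ is maximal monotone. We use two
classical facts \cite[Th\'eor\`eme 4.1 and Proposition 2.7]{Br}.

(a) Every continuous semigroup of contractions $S_t$ on $\K$ is
generated by $-A$ for a unique maximal monotone operator $A$ with
$\overline{D(A)}=\K$. For $x\in D(A)$, the quotient $(x-S_hx)/h$
converges to $A^0x$, the element of least norm in $Ax$.

(b) If $z\in\overline{D(A)}$ and $\ip{A^0x-y}{x-z}\geq0$ for all
$x\in D(A)$, then $y\in Az$.

\begin{thm}\label{thm:aut}
Assume that $\int_0^1d(t)t^{-3/2}\,dt<\infty$. Then \eqref{eq:vi} has a
unique variational solution for all $T$, $\varphi_0$ and $f$. The
operator $N+\NN_\K$, with domain $D(N)\cap\K$, has an
$\omega$-$m$-accretive extension $A$ with $\overline{D(A)}=\K$ such that
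$-(A+\omega I)$ generates the semigroup
\[
S_tx=\lim_{n\to\infty}\big(\Pi\,e^{-\omega t/n}P_{t/n}\big)^nx,
\qquad x\in\K .
\]
If $d(t)=O(t)$ as $t\to0$, then $A=N+\NN_\K$.
\end{thm}
\begin{proof}
The function $d$ is lower semicontinuous and satisfies
$d(s+t)\leq e^{\omega t}d(s)+d(t)$. Define the modulus
$\rho(t)=\int_0^1(t\wedge r)\,d(r)\,r^{-2}\,dr$. It has
$\Theta(1)<\infty$, because
\begin{equation}\label{eq:four}
\int_0^\infty(t\wedge r)\,t^{-3/2}\,dt=4\sqrt r .
\end{equation}
For $t\leq1$, averaging $d(t)\leq e^\omega(d(r)+d(t-r))$ over
$r\in(0,t)$ gives $d(t)\leq2e^\omega\rho(t)$. Since
$d(t)\leq ne^{\omega t}d(t/n)$, we get $d\leq C_T\rho$ on $[0,T]$.
Theorem \ref{thm:main} and Remark \ref{rmk:f} yield the first assertion.

By convexity,
$\dist(e^{-\omega t}P_tz,\K)\leq d(t)+\omega t\dist(0,\K)$ for $z\in\K$.
We may therefore replace $N$ by $N+\omega I$ and assume $\omega=0$. The
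restriction of a variational solution to a subinterval is again one.
Hence, by Proposition \ref{prop:uniq}, the solutions with $f=0$ form a
continuous semigroup of contractions on $\K$, given by the stated
formula. Let $A$ be as in (a).

For $x\in D(A)$ and $z\in D(N)\cap\K$, estimate \eqref{eq:def} gives
\[
|S_hx-P_hz|^2\leq|x-z|^2+o(h).
\]
Therefore $\ip{A^0x-Nz}{x-z}\geq0$. This remains true if an element of
$\NN_\K(z)$ is added to $Nz$. By (b), $A$ extends $N+\NN_\K$.

Finally, let $d(t)=O(t)$, so that a linear modulus can be used. Then
$|S_hx-P_hx|=O(h)$ by \eqref{eq:free} and \eqref{eq:def}. For
$x\in D(A)$ this gives $|P_hx-x|=O(h)$, and so $x\in D(N)$ by
reflexivity. Thus $D(A)=D(N)\cap\K$. Let $y\in Ax$, $z\in D(A)$ and
$z_\theta=x+\theta(z-x)$, $0<\theta<1$. Since $Nz_\theta\in Az_\theta$,
monotonicity gives $\ip{y-Nz_\theta}{x-z}\geq0$. Letting $\theta\to0$
and using the density of $D(A)$ in $\K$, we get $y-Nx\in\NN_\K(x)$.
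\end{proof}

\subsection{Obstacle problems}
Let $\H=L^2(H,\mu)$ and let $P_t$ be positivity preserving. For
$\K(t)=\{\phi:\phi\geq g(t)\}$, with $g(t)\in\H$, the supremum defining
$\delta$ is attained at $z=g(s)$. Thus
\[
\delta(s,t)=|(g(t)-U(t,s)g(s))^+| .
\]
In particular, for a fixed obstacle the hypothesis of Theorem
\ref{thm:aut} is exactly \eqref{eq:intro}. If there is also an upper
obstacle $\bar g(t)\geq g(t)$ in $\H$, then $\delta$ increases by at
most $|(U(t,s)\bar g(s)-\bar g(t))^+|$. No separation of the two
obstacles is required.

\begin{rmk}\label{rmk:BM}
Let us deduce Theorems 2.1 and 2.8 of \cite{BM}. The latter assumes that
$g\in W^{1,\infty}([0,T],\H)$, that $f\in L^2([0,T],\H)$, and that
$(N_\lambda g)^+$ is bounded in $L^2([0,T],\H)$. Here
$N_\lambda=NJ_\lambda$ and $J_\lambda=(I+\lambda N)^{-1}$. We have
\[
J_\lambda g(t)-P_{t-s}J_\lambda g(s)
=\int_s^tP_{t-r}\big(J_\lambda g'(r)+N_\lambda g(r)\big)\,dr .
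\]
Bound $N_\lambda g$ by its positive part, and let $q$ be a weak limit
point of these positive parts as $\lambda\to0$. Then
\[
g(t)-U(t,s)g(s)\leq\int_s^tP_{t-r}(g'+q-f)(r)\,dr .
\]
Theorem \ref{thm:mild} applies with $k=e^{\omega T}|(g'+q-f)^+|$ and
gives \cite[Theorem 2.8]{BM}. For a fixed obstacle the same computation
gives $d(t)=O(t)$, and the last assertion of Theorem \ref{thm:aut} gives
\cite[Theorem 2.1]{BM}.
\end{rmk}

\begin{rmk}
A single concave kink violates the hypothesis of \cite{BM}. Take
Brownian motion on $\R$, with kernel $p_s$ and Lebesgue measure, and the
butterfly payoff $g(x)=(1-|x|)^+$. Then
\[
(g-P_tg)(x)=\int_0^t\Big(p_s(x)-\tfrac12p_s(x-1)-\tfrac12p_s(x+1)\Big)ds .
\]
By scaling, $d(t)$ is of exact order $t^{3/4}$. So \eqref{eq:intro}
holds, although $d(t)/t$ is unbounded.
\end{rmk}

\subsection{Sharpness}
Neither the integral condition nor the rate \eqref{eq:rate} can be
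improved, even for a fixed obstacle and a degenerate diffusion with an
invariant probability measure. The example adapts the classical one
showing that the embedding $B^{1/2}_{2,1}\subset L^\infty$ is optimal in
dimension one.

\begin{prop}\label{prop:sharp}
Let $H=\R/2\mathbb Z$, $\mu=dx/2$, $P_t\phi(x)=\phi(x+t)$, $T=2$ and
$f=0$. For every modulus $\rho$ and every $h=2/n$, $n\geq2$, there is an
obstacle $g\in\H$ with $|g-P_tg|\leq\rho(t)$ for all $t\geq0$ such that
the following holds for $\varphi_0=g$.

\emph{(i)} If $\Theta(1)=\infty$, there is no variational solution. Nor
is there any selection on $[0,2]$ with
$\varphi(t)\geq P_{t-s}\varphi(s)$ for all $s\leq t$.

\emph{(ii)} If $\Theta(1)<\infty$ and $\pi$ is the uniform partition
with step $h$, then $|\varphi(2)-\varphi^\pi(2)|\geq\Theta(h)/24$.
\end{prop}
\begin{proof}
Let $\gamma$ be minus the second derivative on $(0,\infty)$ of the
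concave function $t\mapsto\rho(t\wedge h)$. It is a positive measure on
$(0,h]$, and $\rho(t\wedge h)=\int(t\wedge r)\,\gamma(dr)$. For
$|x|\leq1$ set
\[
\psi_r(x)=r^{-1/2}(r-|x|)^+,\qquad g(x)=\int\psi_r(x)\,\gamma(dr).
\]
In $\H$ we have $|\psi_r|^2=r^2/3$ and $|\psi_r'|=1$. As $\psi_r\geq0$,
it follows that $|\psi_r-P_t\psi_r|\leq t\wedge r$. Minkowski's
inequality gives $g\in\H$ and $|g-P_tg|\leq\rho(t)$. The function $g$ is
even and nonincreasing in $|x|$, and by \eqref{eq:four}
\[
g(0+)=\int\sqrt r\,\gamma(dr)\geq\Theta(h)/4 .
\]
For the uniform partition $\pi_m$ with step $2/m$, the scheme gives
\[
\varphi^{\pi_m}(2)(x)=\max_{0\leq j\leq m}g(x+2j/m)
=g\big(\dist(x,\tfrac2m\mathbb Z)\big)\geq g(1/m).
\]

If $\Theta(1)=\infty$, then $g(1/m)\to\infty$. By \eqref{eq:err} there
is no variational solution. A selection as in (i) would satisfy
$\varphi(2)\geq\varphi^{\pi_m}(2)$ for all $m$, which is also
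impossible.

If $\Theta(1)<\infty$, then $\varphi(2)$ is the constant $g(0+)$. On
half of the circle $\dist(x,h\mathbb Z)\geq h/4$, and there
\[
\varphi(2)-\varphi^\pi(2)\geq g(0+)-g(h/4)
=\int r^{-1/2}\big(r\wedge\tfrac h4\big)\,\gamma(dr)
\geq\frac{g(0+)}4\geq\frac{\Theta(h)}{16}.
\]
Since $16\sqrt2<24$, this proves (ii).
\end{proof}

\begin{rmk}
Mild solutions do not suffice below exponent $1$. Take $h=1$ and
$\rho(t)=t^\theta$, $1/2<\theta<1$, in this construction. Then
$\varphi(t,x)=\max_{0\leq s\leq t}g(x+s)$, which equals $g(x)$ for
$0<x<1-t$. In that region \eqref{eq:mild} would force
$\eta(t,x)=g'(x)$. But $|g'(x)|$ is of order $x^{\theta-3/2}$ near $0$,
and is not square integrable.
\end{rmk}

\section{Variational inequalities and optimal stopping}\label{sec:os}
Let $H$ be a Borel subset of a separable Hilbert space. Let $X$ be a
time-homogeneous Markov process in $H$, relative to a given filtration,
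with continuous paths and Borel transition semigroup $P_t$. We write
$\E_{t,x}$ for the expectation when $X(t)=x$. Let $\mu$ be an excessive
probability measure, that is, $\mu P_t\leq e^{2\omega t}\mu$ for some
$\omega>0$ and all $t\geq0$.

Given a bounded Borel discount rate $c\geq0$, set
\[
\psi(s,t)=\int_s^tc(X(r))\,dr,\qquad
R_t\phi(x)=\E_{0,x}\big[e^{-\psi(0,t)}\phi(X(t))\big].
\]
Since $(R_t\phi)^2\leq P_t(\phi^2)$, we have $\|R_t\|\leq e^{\omega t}$
on $\H=L^2(H,\mu)$. The semigroup $R_t$ is strongly continuous, because
$C_b(H)$ is dense in $\H$ and the paths are continuous. In this section
$-N$ denotes its generator.

Let $g$ be continuous and $f$ be Borel on $[0,T]\times H$, with
$g(t)\in\H$ for all $t$ and $f\in L^1([0,T],\H)$. We assume that
$|g(t,x)|$ and $|f(t,x)|$ are bounded by a continuous function $m(x)$,
and that $M=\sup_{s\leq T}m(X(s))$ satisfies $\E_{0,x}M<\infty$ for all
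$x$. The reward and the value function are
\begin{gather*}
\Gamma(s,t)=e^{-\psi(s,t)}g(t,X(t))
+\int_s^te^{-\psi(s,r)}f(r,X(r))\,dr,\\
v(t,x)=\sup_\tau\E_{t,x}\Gamma(t,\tau),
\end{gather*}
where $\tau$ ranges over the stopping times with values in $[t,T]$. With
$\K(t)=\{\phi\in\H:\phi\geq g(t)\}$, the associated backward inequality
is
\begin{equation}\label{eq:back}
u'(t)-Nu(t)-\NN_{\K(t)}(u(t))\ni-f(t),\qquad u(T)=g(T).
\end{equation}
Its variational solutions are defined through the change of variable
$t\mapsto T-t$.

\begin{thm}\label{thm:os}
\emph{(i)} If \eqref{eq:back} has a variational solution $u$, then
$u(t)=v(t,\cdot)$ $\mu$-a.e. for every $t\in[0,T]$.

\emph{(ii)} Suppose that, for some probability measure $\nu$ on $H$,
\begin{equation}\label{eq:pot}
\mu=2\omega\int_0^\infty e^{-2\omega t}\,\nu P_t\,dt,
\end{equation}
and that $\int_H\E_{0,x}[M^2]\,(\mu+\nu)(dx)<\infty$. Then
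$v\in C([0,T],\H)$, and $v$ is the unique variational solution of
\eqref{eq:back}.
\end{thm}
\begin{proof}
For $s\leq t$ put $V(s,t)z=R_{t-s}z+\int_s^tR_{r-s}f(r)\,dr$. In
backward time, the squared defect of a selection $u$ on $[s,t]$ is
\begin{equation}\label{eq:bdef}
e^{-2\omega T}\sup_{z\geq g(t)}\Big(e^{2\omega s}|u(s)-V(s,t)z|^2
-e^{2\omega t}|u(t)-z|^2\Big).
\end{equation}
For a partition $\pi'=\{0=r_0<\dots<r_n=T\}$, the values
$v_i=v^{\pi'}(r_i)$ of the scheme are
\[
v_n=g(T),\qquad v_i=g(r_i)\vee V(r_i,r_{i+1})v_{i+1}.
\]
We shall also use the oscillation
\[
O_b(h)=\sup\big\{|\Gamma(s,s)-\Gamma(s,t)|:\
b\leq s\leq t\leq T,\ t-s\leq h\big\}.
\]
It is at most $(2+T)\sup_{b\leq s\leq T}m(X(s))$, and it tends to zero
with $h$ along every path.

(i) Read the recursion for $v_i$ pointwise in $x$. By backward
induction, $v_i(x)$ is the supremum of $\E_{r_i,x}\Gamma(r_i,\tau)$ over
the stopping times with values in $\{r_i,\dots,r_n\}$. Given any
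stopping time $\tau$ in $[r_i,T]$, let $\tau'$ be the first point of
$\pi'$ with $\tau'\geq\tau$. It is a stopping time, and
\[
\Gamma(r_i,\tau)-\Gamma(r_i,\tau')
=e^{-\psi(r_i,\tau)}\big(\Gamma(\tau,\tau)-\Gamma(\tau,\tau')\big).
\]
Hence
\begin{equation}\label{eq:berm}
0\leq v(r_i,x)-v_i(x)\leq\E_{r_i,x}O_{r_i}(|\pi'|).
\end{equation}
Thus $v^{\pi'}(t)\to v(t,\cdot)$ at every point of $H$ as $|\pi'|\to0$
with $t\in\pi'$. In particular, $v(t,\cdot)$ is Borel. By \eqref{eq:err}
the same functions converge to $u(t)$ in $\H$, which proves (i).

(ii) We have $|v_i(x)|\leq(1+T)\E_{0,x}M$. The convergence just proved
therefore holds in $\H$, and $v$ is a selection with $v(T)=g(T)$. It
remains to estimate its defects.

Let $\M$ denote integration with respect to the following finite measure
on pairs $(\beta,X)$. A point $(\beta,x)\in[0,T]\times H$ is drawn from
$\delta_0\otimes\mu+2\omega e^{2\omega b}\,db\otimes\nu$, and $X$ is
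started from $x$ at time $\beta$. Formula \eqref{eq:pot} implies
$e^{2\omega r}\mu=\mu P_r+2\omega\int_0^re^{2\omega b}\nu P_{r-b}\,db$,
which means that
\begin{equation}\label{eq:marg}
\M\big[\phi(X(r))1_{\{\beta\leq r\}}\big]=e^{2\omega r}\int_H\phi\,d\mu .
\end{equation}
For $i<n$ set
\[
q_i=v_i-V(r_i,r_{i+1})v_{i+1}\geq0,\qquad
\xi_i=q_i(X(r_i))1_{\{\beta\leq r_i\}},\qquad\Xi=\sum_{i<n}\xi_i .
\]
Note that $v_i=g(r_i)$ wherever $q_i>0$, and that $\Xi\in L^2(\M)$ by
\eqref{eq:marg}. For $t\geq r_i$, \eqref{eq:marg} and the Markov
property give
\begin{equation}\label{eq:pair}
\begin{split}
e^{2\omega r_i}\int_Hq_i\big(g(r_i)-V(r_i,t)g(t)\big)\,d\mu
&=\M\big[\xi_i\big(\Gamma(r_i,r_i)-\Gamma(r_i,t)\big)\big]\\
&\leq\M\big[\xi_i\,O_\beta(t-r_i)\big].
\end{split}
\end{equation}

We first bound $\Xi$ independently of $\pi'$. With
$\kappa=e^{T\sup c}$, iterating the definition of $q_i$ gives
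\[
\sum_{l\geq i}P_{r_l-r_i}q_l\leq\kappa\sum_{l\geq i}R_{r_l-r_i}q_l
=\kappa\big(v_i-V(r_i,T)g(T)\big).
\]
Since $\Xi^2\leq2\sum_i\xi_i\sum_{l\geq i}\xi_l$, the Markov property
and \eqref{eq:pair} with $t=T$ yield
$\M[\Xi^2]\leq2\kappa\,\M[\Xi\,O_\beta(T)]$. Hence
\begin{equation}\label{eq:Xi}
\|\Xi\|_{L^2(\M)}\leq2\kappa\|O_\beta(T)\|_{L^2(\M)},
\end{equation}
and the right-hand side is finite by the moment assumption.

Now let $\pi\subset\pi'$, let $s<t$ be consecutive points of $\pi$, and
let $z\in\K(t)$. Put $w_i=v_i-V(r_i,t)z$ for $s\leq r_i\leq t$. If
$r_i<t$, then $w_i-q_i=R_{r_{i+1}-r_i}w_{i+1}$, and therefore
\[
w_i^2\leq(w_i-q_i)^2+2q_iw_i
\leq P_{r_{i+1}-r_i}(w_{i+1}^2)+2q_i\big(g(r_i)-V(r_i,t)g(t)\big).
\]
Integrate against $e^{2\omega r_i}\mu$. By excessivity and
\eqref{eq:pair},
\[
e^{2\omega r_i}|w_i|^2\leq e^{2\omega r_{i+1}}|w_{i+1}|^2
+2\M\big[\xi_i\,O_\beta(|\pi|)\big].
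\]
Sum over $r_i\in[s,t)$, take the supremum over $z$, and then sum over
the steps of $\pi$. In view of \eqref{eq:bdef} and \eqref{eq:Xi}, we get
\[
\Sigma_{v^{\pi'}}(\pi)\leq2\M\big[\Xi\,O_\beta(|\pi|)\big]
\leq4\kappa\|O_\beta(T)\|_{L^2(\M)}\|O_\beta(|\pi|)\|_{L^2(\M)} .
\]
The expression \eqref{eq:bdef} is lower semicontinuous in
$(u(s),u(t))$. Letting $|\pi'|\to0$, we obtain the same bound for
$\Sigma_v(\pi)$. It tends to zero with $|\pi|$ by dominated convergence.
Thus $v$ is a variational solution, and Proposition \ref{prop:uniq}
completes the proof.
\end{proof}

\begin{rmk}
Part (i) applies whenever Theorem \ref{thm:main} does. By Remark
\ref{rmk:BM} it applies to the mild solutions of \cite{BM}, so the
absolute continuity assumption in \cite[Proposition 3.3]{BM} is
unnecessary. The discretization \eqref{eq:berm} is classical; compare
\cite{Z97}. The measure $\M$ is an elementary case of Kuznetsov's
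construction of processes with random birth \cite{Ku}, and \eqref{eq:Xi}
is the usual energy estimate for the compensator of a Snell envelope.
\end{rmk}

\begin{rmk}
Formula \eqref{eq:pot} defines an excessive measure for every $\nu$, and
invariant measures satisfy it with $\nu=\mu$. If $H=\R^n$ and $P_t$
preserves $C_0(\R^n)$, every excessive probability measure has this
form. Indeed, put $G=2\omega\int_0^\infty e^{-2\omega t}P_t\,dt$. The
probability measures
$\nu_h=(e^{2\omega h}\mu-\mu P_h)/(e^{2\omega h}-1)$ satisfy
$\nu_hG\to\mu$ weakly as $h\to0$. Any vague limit point $\nu$ then
satisfies $\nu G=\mu$, and so has mass one.
\end{rmk}

\section{Applications to American options}\label{sec:fin}
We work under a fixed risk neutral measure, with constant discount rate
and $f=0$. Let the state of the market be the mild solution of
\[
dX=\big(BX+b(X)\big)\,dt+\sigma(X)\,dW
\]
in a separable Hilbert space $H$. Here $B$ generates a strongly
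continuous semigroup, $W$ is a cylindrical Wiener process, $b$ is
Lipschitz, and $\sigma$ is Lipschitz with values in the
Hilbert--Schmidt operators. This includes the multi-asset model and the
path-dependent model of \cite[Section 4]{BM}. The solution is a Markov
process with continuous paths, and for $p\geq2$
\begin{equation}\label{eq:mom}
\E_{0,x}\sup_{s\leq t}|X(s)|^{2p}\leq C_pe^{C_pt}(1+|x|^{2p}).
\end{equation}
For $t\leq1$ this is in \cite[Chapter 7]{DZ}, and the general case
follows by the Markov property.

\begin{coroll}
Let $g$ be continuous, with $|g(t,x)|\leq C(1+|x|^p)$. Let $\nu$ be a
probability measure with a finite moment of order $2p$, and define $\mu$
by \eqref{eq:pot} with $2\omega>C_p$. Then the price of the American
claim with payoff $g$ is the unique variational solution of
\eqref{eq:back} in $L^2(H,\mu)$.
\end{coroll}
\begin{proof}
By \eqref{eq:mom}, $\mu$ has a finite moment of order $2p$. Using
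\eqref{eq:mom} again, we see that Theorem \ref{thm:os}(ii) applies with
$m(x)=C(1+|x|^p)$.
\end{proof}

\subsection{Stochastic volatility}
For bounded payoffs the moment conditions of Theorem \ref{thm:os} hold
automatically, and no regularity of the coefficients is involved. In the
Heston model, the pair formed by the log-price and the variance is a
Markov process with continuous paths in $\R\times\R_+$ for all positive
values of the parameters. Theorem \ref{thm:os}(ii) therefore applies to
every bounded continuous payoff and every measure \eqref{eq:pot}. The
convexity of the payoff and the Feller condition, both assumed in
\cite[Section 4.1]{BM}, are not needed.

\subsection{Asian options without regularization}
Let $dX=rX\,dt+\sigma(X)\,dW$ on $\R_+$, with $X(0)=x_0$, $\sigma$
Lipschitz and $\sigma(0)=0$. Consider
\[
v_*=\sup_{\tau\leq T}\E\Big(k-\frac1\tau\int_0^\tau X(s)\,ds\Big)^+,
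\]
where the average is $x_0$ if $\tau=0$. In \cite[Section 4.2]{BM} a
positive constant is added to the denominator, and the case above is
left untreated because the Kolmogorov operator becomes singular.

Let $H=\{(x,y,\ell)\in\R_+^3:\ \ell>0\text{ or }y=x\}$. Starting from
$Z(0)=(x,y,\ell)$, define
\[
Z(t)=\Big(X(t),\ \frac{\ell y+\int_0^tX(s)\,ds}{\ell+t},\ \ell+t\Big),
\qquad t>0 .
\]
This is a time-homogeneous Markov process with continuous paths in $H$.
Denote its semigroup by $P_t$. Take $g(x,y,\ell)=(k-y)^+$, $c=0$ and
$z_0=(x_0,x_0,0)$, and define $\mu$ by \eqref{eq:pot} with
$\nu=\delta_{z_0}$ and $2\omega=1$. Although $\mu(\{z_0\})=0$, the
variational inequality determines the price at $z_0$.

\begin{coroll}
For these data, \eqref{eq:back} has a unique variational solution $u$ in
$L^2(H,\mu)$. It coincides with the value function, and
\[
v_*=\lim_{h\to0}\int_Hu(0)\,d\mu_h,\qquad
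\mu_h=\frac1h\int_0^hP_s(z_0,\cdot)\,ds .
\]
\end{coroll}
\begin{proof}
The payoff is bounded and continuous, so Theorem \ref{thm:os}(ii)
applies. Since $\mu_h\leq h^{-1}e^h\mu$, we may replace $u(0)$ by
$v(0,\cdot)$ in the integral. We have
\[
P_sv(0,\cdot)(z_0)=\sup_{s\leq\tau\leq T+s}\E_{0,z_0}\,g(Z(\tau)).
\]
Indeed, this holds for finitely many exercise dates by backward
induction, and it passes to the limit as in \eqref{eq:berm}. Compare the
right-hand side with $v_*=v(0,z_0)$ by means of the stopping times
$\tau\vee s$ and $\tau\wedge T$. For $s\leq T$, the two differ by at
most
\[
\E_{0,z_0}\sup\big\{|g(Z(t))-g(Z(t'))|:\ t,t'\leq2T,\ |t-t'|\leq s\big\},
\]
which tends to zero with $s$ by bounded convergence.
\end{proof}

\end{document}
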